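# A short self-contained proof of Behague's theorem on semi-perfect 1-factorizations of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behague proved that, for $(k,l)\ne(3,3)$, the cube $Q_{k+l}$ has a 1-factorization whose Hamiltonian pairs form $K_{k,l}$. Her proof rests on Stong's theorem on directed Hamilton decompositions of cubes. We give a short elementary proof that quotes no earlier result. One induction step gives the directed decompositions in both even and odd dimensions, and one product construction turns them into 1-factorizations. A single further cycle settles the case $(3,3)$, recently obtained by Lambard by computer search.

## 1. Introduction

A *1-factorization* $\mathcal M$ of a graph is a partition of its edges into perfect matchings. Let $G[\mathcal M]$ be the graph on $\mathcal M$ in which two matchings are adjacent when their union is a Hamilton cycle.

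**Theorem 1.** *For all $k,l\ge1$, the cube $Q_{k+l}$ has a 1-factorization $\mathcal M$ with $G[\mathcal M]\cong K_{k,l}$.*

### Previous work

The case $l=1$ was conjectured by Craft. It was proved for even $k$ by Královič and Královič [5] and by Gochev and Gotchev [4], and for odd $k$ by Chitra and Muthusamy [3]. Gochev and Gotchev also treated $k,l$ both even. The main theorem of Behague [2] is Theorem 1 for all $(k,l)\ne(3,3)$. Lambard [6] found an example for $(3,3)$ by computer, certified by nine Hamilton cycles.

To my knowledge, Behague's is the only proof of the general theorem. It uses two separately verified constructions, an example in $Q_4$, and the following result. Regard each edge as two opposite *arcs*, and call a partition of all arcs into directed Hamilton cycles a *decomposition*. The two arcs of $Q_1$ count as one such cycle.

**Theorem 2** (Stong [9]). *For every $d\ge 1$ with $d\ne3$, the cube $Q_d$ has a decomposition.*

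Most of the difficulty lies here. Theorem 2 is equivalent to the case $(d,1)$ of Theorem 1 with the single matching consisting of all edges in one direction. For even $d$ it follows from the classical Hamilton decomposition of $Q_d$ (see [1]). For odd $d$ it comes from the more general results of the 19-page paper [9].

### What is new

Both theorems are known. The contribution is a simpler proof that does not depend on [1], [2], [6] or [9].

* Theorem 2 is proved by one exchange of arcs along pairwise crossing chords (Section 2). The same step takes an even $d$ to both $d+2$ and $d+3$, and it creates the chords needed for the next step. Its only finite input is an eight-line table.
* Behague's two constructions become one, with one verification (Section 3).
* The cases $(1,3)$ and $(3,3)$ each require checking a single cycle (Section 4). The second is not needed for Behague's theorem.

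All the finite data are printed below and can be checked by hand.

Several ideas are borrowed. The product framework is from [4] and [2]. The matchings of Section 3 and the use of symmetry for $(1,3)$ are essentially Behague's. The sign argument in Section 4 is from Laufer [7] and [2]. Splitting off a factor $Q_3$ in odd dimension follows Stong. Joining cycles by exchanging edges, and detecting a Hamilton cycle by its return map, are standard devices; see [8] for a recent use on directed tori.

### Conventions

In a Cartesian product $X\square Y$, *fibre* $x$ is $\{x\}\times Y$ and *layer* $y$ is $X\times\{y\}$. We have $Q_k\square Q_l=Q_{k+l}$. The two vertex classes of a cube are called *even* and *odd*. Whenever we number a cube along a Hamilton cycle, we start with $0$ at an even vertex. The reverse of a directed cycle $f$ is written $\bar f$.

## 2. Proof of Theorem 2

### A cycle times a small cube

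Let $Y$ be $Q_2$ or $Q_3$, numbered by $\mathbb Z_m$ along a Hamilton cycle, where $m=4$ or $8$. In $Q_3$ the four other edges are $03,25,47,61$.

Let $C_n$ be the cycle on $\mathbb Z_n$, with $n$ even, and let $t$ be odd with $1\le t\le n-3$. Define signs by two alternating runs of odd length:
$$(\varepsilon_0,\dots,\varepsilon_{n-1})=(\underbrace{+1,-1,\dots,+1}_{t},\ \underbrace{+1,-1,\dots,+1}_{n-t}).$$
Their sum is $2$. In $C_n\square Y$, define
$$\text{vertical steps } (x,y)\to(x,y+\varepsilon_x),\qquad \text{horizontal steps } (x,y)\to(x+1,y).$$
The parity of $(x,y)$ is that of $x+y$. Let $w$ consist of the vertical steps from even vertices and the horizontal steps from odd vertices.

**Lemma 3.** *The graph $C_n\square Y$ has a decomposition in which $w$ is one of the cycles.*

*Proof.* Suppose $Y=Q_2$. Let $z$ consist of the vertical steps from odd vertices and the horizontal steps from even vertices. Along either $w$ or $z$, one lap around $C_n$ takes $2n$ steps and adds $2$ to $y$. So both are cycles of length $4n$. Together they use every edge once, and hence $w,z,\bar w,\bar z$ is a decomposition.

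Suppose $Y=Q_3$. For $n=4$ and $t=1$, the table gives five cycles $w,h,a,b,c$. Each word is a directed path, possibly of one vertex, in the fibre named above it. Read each cycle row by row, moving to the next fibre after each word.

```
 fibre  0   1   2   3       fibre  3         2         1         0

   w    01  12  21  12        a    0         01        1076      65
        23  34  43  34             52        25        52        21
        45  56  65  56             16        674       4         47
        67  70  07  70             743       3         3         30
   h    12  21  12  23        b    47610325  54761032  23016547  76103254
        34  45  56  67        c    654       45230     0         0743
        70  03  34  45             307       7         74325     52
        56  67  70  01             21        16        61        16
```

In each cycle, every word begins with the last digit of the cyclically preceding word, and every digit occurs once in each fibre. So these are Hamilton cycles. The words of each fibre use each of the 24 arcs of $Q_3$ once. The eight words of each column have different last digits, so each arc between fibres is also used once.

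To lengthen this example, replace one fibre by three consecutive fibres. Replace each word $p$ in that fibre by the three words $p$, $p$ reversed, $p$. All the properties just listed are preserved, and in $w$ one sign $\varepsilon$ becomes $\varepsilon,-\varepsilon,\varepsilon$. So either run of signs can be lengthened by two. Starting from lengths $1$ and $3$, we reach every allowed pair $t,\ n-t$. ∎

### The induction

Two chords of a cycle *cross* if their four ends are distinct and alternate around the cycle. For even $d$, call a decomposition of $Q_d$ *good* if

* it has the form $f,\bar f,g_1,\dots,g_s$, where $s=d-2$; and
* each $g_i$ has an arc $e_i$ leaving an even vertex, such that $e_1,\dots,e_s$ cross pairwise as chords of $f$.

The two orientations of $Q_2$ form a good decomposition, and $d=1$ is trivial. So Theorem 2 follows from the next lemma.

**Lemma 4.** *If $d$ is even and $Q_d$ has a good decomposition, then $Q_{d+2}$ has a good decomposition and $Q_{d+3}$ has a decomposition.*

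*Proof.* Put $X=Q_d$ and $n=2^d$. Number $X$ along $f$ so that $e_1$ is the arc $0\to t$. Then $t$ is odd, and $t\le n-3$ because $e_1$ is not in $\bar f$. If $s=0$, take $t=1$. Define the signs $\varepsilon_x$ as above.

By the crossing condition, each $e_i$ has exactly one end in $\{0,\dots,t-1\}$. Its ends also have opposite parity. Therefore
$$\text{the two ends of each } e_i \text{ have the same sign.}\tag{1}$$

Let $Y$ be $Q_2$ or $Q_3$. The edges of $f$ form a cycle $C_n$, and we decompose $C_n\square Y$ by Lemma 3. Let $G_i$ consist of a copy of $g_i$ in every even layer and a copy of $\bar g_i$ in every odd layer. The $G_i$ partition the remaining arcs of $X\square Y$.

**The exchange.** Write $e_i=(u\to v)$. Each of $w$ and $G_i$ maps the even vertices of $\{u,v\}\times Y$ bijectively onto its odd vertices: $w$ by vertical steps, and $G_i$ by copies of the edge $uv$. Exchange these arcs between $w$ and $G_i$. Do this for every $i$, noting that the vertex sets involved are disjoint. Call the results $w'$ and $G_i'$.

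**Each $G_i'$ is a Hamilton cycle.** The exchange opens the cycle of $G_i$ in each layer into a path through that whole layer. This path runs from $v$ to $u$ in even layers, and from $u$ to $v$ in odd layers. By (1), the new arcs join the end of the path in layer $y$ to the start of the path in layer $y+\varepsilon_u$. So the paths form one cycle.

**So is $w'$.** Two steps of $w'$ take an even vertex $(x,y)$ to
$$\begin{cases}(x'+1,\ y)&\text{if $x$ and $x'$ are the two ends of some $e_i$},\\ (x+1,\ y+\varepsilon_x)&\text{if $x$ is not an end of any $e_i$}.\end{cases}$$
We claim that the induced permutation of the first coordinate is an $n$-cycle. This is clear if $s=0$. Otherwise, list the ends in cyclic order as $p_j$, $j\in\mathbb Z_{2s}$. Since the chords cross pairwise, they join $p_j$ to $p_{j+s}$. Every orbit meets an end, and the next end reached after $p_j$ is $p_{j+s+1}$. As $s$ is even, $\gcd(s+1,2s)=1$, which proves the claim.

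During one tour of this $n$-cycle, $y$ increases by the sum of the signs at the non-ends. All the signs sum to $2$, and by (1) each chord removes $\pm2$. So the increase is congruent to $2-2s\equiv2\pmod4$, and it generates $2\mathbb Z_m$. Thus all even vertices lie on one cycle of $w'$, which is therefore a Hamilton cycle.

We now have decompositions of $Q_{d+2}$ and $Q_{d+3}$.

**For $Y=Q_2$ the decomposition is good.** It consists of $z,\bar z$ and the cycles $\bar w,w',G_1',\dots,G_s'$. The cycle $z$ makes two laps through the fibres $0,\dots,n-1$. On each lap it visits two vertices of each fibre, consecutively. Choose arcs leaving even vertices as follows.

* For $\bar w$, take an arc from fibre $t$ to fibre $t-1$.
* For $G_i'$, take a vertical step in the fibre of an end of $e_i$ outside $\{t-1,t\}$. Such an end exists because $e_i$ is a chord.
* For $w'$, take a vertical step in a fibre that is neither an end nor in $\{t-1,t\}$. Such a fibre exists because $2^d>2s+2$.

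None of these arcs lies on an edge of $z$, so each chosen vertical step joins the two laps. So does the arc of $\bar w$. Indeed, $\varepsilon_{t-1}=\varepsilon_t=1$, so a lap meets these two fibres in
$$(t-1,y-1),\quad (t-1,y),\quad (t,y),\quad (t,y+1),$$
and among these vertices the only edge between the two fibres belongs to $z$.

The chosen arcs lie over pairwise disjoint intervals of fibres. Hence their ends appear in the same order on both laps, and they cross pairwise. ∎

## 3. The product construction

**Lemma 5.** *Suppose that $k\ne3$, $l\ge2$ and $(k,l)\ne(1,3)$. Then $Q_k\square Q_l$ has a 1-factorization $M_1,\dots,M_k,N_1,\dots,N_l$ in which every $M_i\cup N_j$ is a Hamilton cycle.*

*Proof.* Take a decomposition of $Q_k$. Let $A_i$ be the set of edges that its $i$th cycle traverses from even to odd, and $B_i$ the set that it traverses from odd to even. Both $(A_i)$ and $(B_i)$ are 1-factorizations of $Q_k$.

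Choose three 1-factorizations $(P_j),(R_j),(R'_j)$ of $Q_l$. If $l\ne3$, obtain $(P_j)$ and $(R_j)$ from a decomposition in the same way, and put $R_j'=R_j$. If $l=3$, let $P_j,R_j,R_j'$ consist of the edges in directions $j,j+1,j+2$ modulo $3$, respectively.

Fix even vertices $x_0\in Q_k$ and $o\in Q_l$. Let $E$ be the set of even vertices of $Q_l$ other than $o$. Define a 1-factorization of the product as follows.

* In layer $y$, the matching $M_i$ is $A_i$ if $y\in E$, and $B_i$ otherwise.
* In fibre $x$, the matching $N_j$ is $P_j$ if $x$ is odd, $R_j'$ if $x=x_0$, and $R_j$ otherwise.

Fix $i,j$, drop the subscripts, and regard matchings as involutions. Number $Q_k$ by $\mathbb Z_n$, $n=2^k$, along its $i$th cycle with $x_0=0$.

Let $x$ be even. Put $\pi=R'P$ if $x+2=0$, and $\pi=RP$ otherwise. This permutes the even vertices of $Q_l$ without fixed points. From $(x,y)$ with $y\in E$, the edges of $M,N,M,N$ lead through
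$$(x+1,y),\quad(x+1,Py),\quad(x+2,Py),\quad(x+2,\pi y).$$
If $\pi y=o$, follow four more edges, through
$$(x+1,o),\quad(x+1,Po),\quad(x+2,Po),\quad(x+2,\pi o).$$
In either case we arrive at $(x+2,\pi^*y)$, where $\pi^*$ is the permutation of $E$ obtained by deleting $o$ from the cycle notation of $\pi$. As $y$ ranges over $E$, these walks cover fibres $x+1$ and $x+2$. So $M\cup N$ is a Hamilton cycle provided that the return map
$$\Phi=(R'P)^*\,\bigl((RP)^*\bigr)^{n/2-1}$$
is a single cycle on $E$.

If $l\ne3$, then $(R'P)^*=(RP)^*$ is a cycle of odd length $|E|=2^{l-1}-1$. Since $n/2$ is a power of two, $\Phi$ is again a single cycle.

If $l=3$, then $R'P$ and $RP$ are different double transpositions of the four even vertices. So $(R'P)^*$ and $(RP)^*$ are different transpositions of the three-element set $E$. Here $k\ge2$, so $n/2-1$ is odd and $\Phi$ is a 3-cycle. ∎

## 4. Proof of Theorem 1

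It is enough to make all the unions $M_i\cup N_j$ Hamilton cycles, because no other pair can then be Hamiltonian. Indeed, suppose $L\cup N$ and $N\cup L'$ are Hamilton cycles, for any three of the matchings. Then $LN$ and $NL'$ act on the even vertices as cycles of the same length. So $LL'=(LN)(NL')$ is an even permutation of these vertices, and it cannot be a cycle of the even length $2^{k+l-1}$.

The statement is symmetric in $k$ and $l$. If one of them is $3$, call it $l$; otherwise arrange that $l\ge k$. Lemma 5 then covers every case except $(1,1)$, $(1,3)$ and $(3,3)$. The case $(1,1)$ is the 4-cycle $Q_2$.

For the other two, draw $Q_3$ as a hexagon $012345$ with a vertex $S$ joined to $0,2,4$ and a vertex $T$ joined to $1,3,5$. The rotation $\rho\colon i\mapsto i+2 \pmod 6$, fixing $S$ and $T$, has four orbits on edges. They are the edges at $S$, the edges at $T$, and
$$H^+=\{01,23,45\},\qquad H^-=\{12,34,50\}.$$

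**The case $(1,3)$.** View $Q_4$ as two copies of $Q_3$, one of them primed, with $\rho$ acting on both. Put the edges of the Hamilton cycle
$$S,\ 0,\ 1,\ 1',\ 2',\ 2,\ 3,\ 4,\ 5,\ T,\ T',\ 3',\ 4',\ 5',\ 0',\ S'$$
alternately into $N$ and $M$, starting with $N$. Then $M=H^+\cup (H^-)'\cup\{SS',TT'\}$ is $\rho$-invariant, and $N$ has one edge from each of the eight remaining orbits. So $M,N,\rho N,\rho^2N$ is a 1-factorization, and each $M\cup\rho^jN=\rho^j(M\cup N)$ is a Hamilton cycle.

This completes the proof of Behague's theorem.

**The case $(3,3)$.** In $Q_3\square Q_3$, let $\rho$ rotate the first coordinate and let $\sigma$ rotate the second in the same way. Define perfect matchings $M$ and $N$ by the following edges.

| $v$ | $M$ in layer $v$ | $N$ in fibre $v$ |
|---|---|---|
| $0,2,4$ | $S4,\ T5,\ 23$ | $S4,\ T5,\ 12$ |
| $1,3,5$ | $S2,\ T5,\ 34$ | $S2,\ T1,\ 45$ |
| $S$ | $S0,\ T3,\ 12,\ 45$ | $S0,\ T3,\ 12,\ 45$ |
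| $T$ | $S0,\ T3,\ 12,\ 45$ | $S2,\ T5,\ 01,\ 34$ |

In addition, $M$ contains $H^+$ in fibre $0$ and $H^-$ in fibre $1$, while $N$ contains $H^-$ in layer $0$ and $H^+$ in layer $3$.

Comparing with the four edge orbits shows that $M,\rho M,\rho^2M,N,\sigma N,\sigma^2N$ use each edge of each layer and fibre exactly once. Also $\sigma M=M$ and $\rho N=N$, so
$$\rho^iM\cup\sigma^jN=\rho^i\sigma^j(M\cup N).$$
Finally, writing $xy$ for $(x,y)$, the union $M\cup N$ is the Hamilton cycle

```
SS S0 40 30 20 10 15 14 13 03 02 01 00 50 T0 T1
51 5T 4T 45 35 34 24 2S 1S 12 11 1T 2T 25 S5 S4
44 4S 5S 52 T2 TS 3S 32 22 21 S1 S2 42 41 31 3T
TT T5 55 54 T4 T3 53 43 33 23 S3 ST 0T 05 04 0S
```

whose first edge is in $N$. Hence all nine unions are Hamilton cycles. ∎
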